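# Private Simulation of Interactive Protocols over Noisy Channels at Constant Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactive coding lets two parties run an $n$-round protocol over a noisy channel with $O(n)$ channel uses. Known schemes move ahead on unverified messages and rewind later, so a party ends up answering questions that were never asked. The standard way to avoid this leak is to protect each message separately, at logarithmic overhead.

We show that under random noise, privacy costs only a constant factor. Over every discrete memoryless channel of positive capacity, every $n$-round two-party protocol can be simulated with $O(n)$ channel uses so that a semi-honest party learns nothing beyond the noiseless transcript. The error can be exponentially small in $n$. The scheme needs no noiseless channel, shared randomness or computational assumption. For inverse polynomial error, it runs in polynomial time and small memory.

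Neither random noise nor semi-honesty can be dropped. For error $\delta\le n^{-2}$, the optimal overhead under oblivious noise is $\Theta(\log\frac1\delta)$. Against a malicious party, overhead $\Omega(\log\frac1\delta/\log\log\frac1\delta)$ is necessary even over a binary symmetric channel.

## 1 Introduction

This paper asks whether an interactive protocol can be protected against noise without revealing more than it reveals over a noiseless channel. Schulman [Sch92, Sch96] showed that every two-party protocol $\Pi$ has a robust simulation $\Pi'$ that is longer by only a constant factor. In such a simulation, Alice sometimes mishears Bob and replies to the wrong message. The mistake is repaired later, but Bob has seen the reply. A private protocol therefore need not stay private.

Chan, Liang, Polychroniadou and Shi [CLPS19] gave a small-memory simulation for oblivious noise. They observed that it preserves the privacy of private information retrieval (PIR), because PIR requests do not depend on the history. For general protocols and adversarial noise, privacy and robustness are incompatible [CPT13, GSW14]. For general protocols and random noise, which is Schulman's original setting, we know of no earlier private simulation with constant overhead. Our contributions are as follows.

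- We prove that Schulman's theorem holds with privacy, over every memoryless channel of positive capacity.
- We determine the optimal overhead of private simulation under oblivious noise. It is logarithmic, so the PIR result of [CLPS19] does not extend to general protocols.
- We determine the optimal overhead against a malicious party, up to a doubly logarithmic factor.

**Theorem 1.1 (Main Result).** *Let $\mathcal W$ be a discrete memoryless channel of positive capacity, let $n\ge2$, and let $\delta\in[2^{-n},\frac1n]$. There is a transformation that, given oracle access to one party's side of an $n$-round protocol $\Pi$, produces that party's side of a protocol $\Pi'$ over $\mathcal W$ with the following properties. All constants depend only on $\mathcal W$.*

1. *Except with probability $\delta$, both parties output the transcript of $\Pi$.*
2. *The view of each party in $\Pi'$ can be generated from its view in $\Pi$, up to statistical distance $\delta$.*
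3. *$\Pi'$ uses the channel $O(n)$ times, in a fixed order, and uses only private randomness.*
4. *A party with memory usage $M$ in $\Pi$ has memory usage $O(M+\log\frac1\delta)$ in $\Pi'$. Its running time, counting oracle calls, is $\mathrm{poly}(\frac1\delta)$.*

**Theorem 1.2 (Oblivious Noise).** *Fix a sufficiently small $\epsilon>0$. For large $n$ and $0<\delta\le n^{-2}$, a $\delta$-correct and $\delta$-private simulation of $n$-round protocols under oblivious error rate $\epsilon$ takes $\Theta(n\log\frac1\delta)$ channel uses in the worst case.*

**Theorem 1.3 (Malicious Party).** *Fix a binary symmetric channel with crossover probability $\epsilon\in(0,\frac12)$. For large $n$ and $\delta\in[2^{-n},n^{-2}]$, there is an $n$-round protocol for which every $\delta$-correct simulation that is $\delta$-private against a malicious Bob takes $\Omega(n\log\frac1\delta/\log\log\frac1\delta)$ channel uses.*

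The constant in Theorem 1.1 is very large, and it does not tend to 1 as the noise vanishes. We leave open its true dependence on the channel, polynomial running time with negligible error, and the case of more than two parties.

**Paper Organization.** Section 2 contains the definitions. Section 3 explains the ideas and gives an application to secure computation. Section 4 introduces the data structures and subroutines, and Section 5 gives the algorithms. Section 6 derives Theorem 1.1 from a technical lemma, which is proved in Section 7. Section 8 proves Theorems 1.2 and 1.3. The subroutines are constructed in Section 9.

### 1.1 Related Work

*Interactive Coding.* Schulman [Sch96] introduced tree codes, which we use in linear form; see also [Pud16]. Explicit tree codes of constant rate and distance were found recently [DO26, Wan26]. We need an additional property, and therefore use a random construction. Haeupler [Hae14] achieved rate $1-O(\sqrt\epsilon)$ under oblivious noise. These works do not address privacy. Gelles [Gel17] surveys the area.

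*Privacy under Adversarial Noise.* Chung, Pass and Telang [CPT13] introduced knowledge-preserving interactive coding. They showed that it cannot tolerate a constant fraction of adversarial errors information-theoretically, and cannot do so at constant rate even computationally. Gelles, Sahai and Wadia [GSW14] gave, for every constant error rate, a privately computable function with no protocol that is both private and resilient. Our lower bounds build on the conflict between recovery and privacy identified in these two papers.

*Privacy under Random Noise.* Noisy channels yield oblivious transfer [CK88, CMW04], even at constant rate [IKO+11]. The closest result to Theorem 1.1 is that of Gelles, Paskin-Cherniavsky and Zikas [GPZ18]. They evaluate a circuit of size $s$ with semi-honest security over a binary symmetric channel alone, using $O(s+\kappa)$ bits for security parameter $\kappa$. Their cost is linear in the circuit size, and ours is linear in the communication. The circuit that computes the transcript of an $n$-round protocol can have size exponential in $n$.

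*Small Memory Usage.* Small-memory simulations are known for oblivious noise [CLPS19] and adaptive noise [EHK+23, FHRW24]. Our memory bound comes from the standard device of simulating pieces of logarithmic length.

## 2 Preliminaries

Logarithms are to base 2, and $(s,t]$ denotes $\{s+1,\dots,t\}$.

**Simplifying Assumptions.** In each round of $\Pi$, both parties send one bit. This covers every speaking order, since a listening party can send 0. The coins of $\Pi$ count as part of the read-only inputs. The inputs then determine *strategies* $x$ for Alice and $y$ for Bob, which map a sequence of bit pairs to the party's next bit. Both strategies return 0 after the last round. We write $\pi=\pi(x,y)$ for the noiseless transcript, extended by zeros when necessary.

**Noisy Communication Channel.** The protocol $\Pi'$ uses the channel $N$ times, in a fixed order of directions. A *discrete memoryless channel* has finite alphabets and acts independently on each use, with the same law in both directions. Under *oblivious noise* of rate $\epsilon$, the channel is binary and flips a set of at most $\epsilon N$ positions that is fixed in advance. A party's *view* consists of its coins and all channel outputs at its end.

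**Definition 2.1 (Private Simulation).** The protocol $\Pi'$ is *$\delta$-correct* if, for all $x,y$, both parties output $\pi(x,y)$ with probability at least $1-\delta$.

It is *$\delta$-private* if there are randomized simulators such that, for all $x,y$, Alice's view is within statistical distance $\delta$ of $\mathsf{Sim}_A(x,\pi)$ and Bob's view is within $\delta$ of $\mathsf{Sim}_B(y,\pi)$. Under oblivious noise, both requirements apply to every admissible noise pattern, and the simulators may depend on the pattern.

It is *$\delta$-private against a malicious Bob* if every behavior of Bob in $\Pi'$ has a simulator with the following property. The simulator takes Bob's place in one noiseless execution of $\Pi$, and for every $x$ its output is within $\delta$ of Bob's view.

**Some Naive Approaches.**

- *Repetition.* Over a binary symmetric channel, repeating each bit $O(\log\frac n\delta)$ times is correct and private, even against a malicious party. Hence Theorem 1.3 is tight up to a factor $O(\log\log\frac1\delta)$.
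- *Secure Evaluation of Blocks.* Evaluating $h$ rounds of a general protocol as a circuit costs $2^{\Omega(h)}$. This can save only a doubly logarithmic factor over repetition.

## 3 Overview of Our Contribution

At constant rate, errors occur throughout the execution, and some go unnoticed for $\Omega(\log n)$ steps. We do not try to prevent the parties from acting on wrong messages. Instead, we make the result of doing so exactly uniform in the other party's view.

**Intuition from a Shared Log.** Suppose first that both parties can read a common log, which determines a guess $p$ for a prefix of $\pi$. They can run a backtracking walk, as in [Sch96, FRPU94]. Each party objects if $p$ contradicts its strategy, and otherwise offers its next bit. A constant-size secure computation returns "back" if someone objects, and the two bits otherwise. This result depends only on $p$ and $\pi$, so it is safe to publish. We implement the computation so that its distribution, errors included, has the same property.

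**Challenge: The Log Is Not Shared.** Alice keeps the log and streams it to Bob through a tree code. In a constant fraction of the steps, Bob's estimate of it is wrong. The parties then use different guesses, and the result depends on their strategies off the true path. Neither party knows when this happens.

**Our Solution: Pads Made by the Noise.** With each tree code symbol, the parties generate a random *seed*. If Bob receives a wrong symbol, each party's copy of the seed is uniform in the other party's view. Each result is masked by a linear combination of the differences between the two copies of earlier seeds. If Bob accepts an estimate that went wrong $L$ steps ago, then most of the last $L$ symbols were corrupted. The noise that misled him has thus supplied enough hidden seeds to mask all $L$ results. To prove this, we read the tree code backwards in time.

Hidden seeds must eventually be dropped, or later results would reveal them. The parties therefore keep a stack of active seeds, which Alice pops when Bob complains. They release results only when few recent seeds have been dropped. The remaining differences between the copies are sparse, and Alice corrects them with a syndrome.

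**Why the Hypotheses Are Needed.** The masks are uniform only on average over noise that neither party knows. If the noise pattern is fixed, or if Bob deviates, a short stretch of the execution can steer Alice down a second path.

### 3.1 Application to Secure Two-Party Computation

**Corollary 3.1.** *Suppose a functionality has an $n$-round protocol with statistical error $\gamma$ against semi-honest parties, possibly using correlated randomness. Then it has such a protocol with error $\gamma+2^{1-n}$ whose only communication is $O(n)$ uses of $\mathcal W$.*

*Proof.* Apply Theorem 1.1 with $\delta=2^{-n}$. Fix the inputs and randomness of the original protocol. A party's view, together with both output transcripts, is within $2\delta$ of its simulated view together with $(\pi,\pi)$. Compose this simulator with that of the original protocol. ∎

## 4 Data Structures and Subroutines

If two inputs of $\mathcal W$ have output distributions with disjoint supports, then $\mathcal W$ carries noiseless bits and Theorem 1.1 is immediate. We assume from now on that this is not the case.

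We divide $\Pi$ into *phases* of $\ell=\Theta(\log\frac1\delta)$ rounds, and simulate each phase in $R=2\ell$ *epochs*. Within a phase, $x$, $y$ and $\pi$ refer to its $\ell$ rounds. We fix $\mathbb F=\mathbb F_{256}$ and $\eta=10^{-8}$. The four lemmas of this section are proved in Section 9.

### 4.1 Linear Code

**Lemma 4.1 (Code).** *There are matrices $G_0,\dots,G_{2R-1}\in\mathbb F^{3\times40}$, with first rows $g_0,\dots,g_{2R-1}$, such that the following holds for every $1\le L\le2R$.*

*(a) For row vectors $\gamma_0,\dots,\gamma_{L-1}\in\mathbb F^3$ with $\gamma_0\ne0$, at most $0.1L$ of the vectors $\sum_{j\le k}\gamma_jG_{k-j}$, $0\le k<L$, are zero.*

*(b) For column vectors $d_0,\dots,d_{L-1}\in\mathbb F^{40}$ with $d_0\ne0$,*
$$\#\{k<L:d_k\ne0\}+\#\Big\{k<L:\sum_{j\le k}g_{k-j}d_j\ne0\Big\}\ge\frac L{100}.$$

We write $h_k$ for the second row of $G_k$, and $G'_k$ for the matrix with rows $g_k$ and $h_k$.

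### 4.2 Sending and Voting

**Lemma 4.2 (Send).** *For every fixed finite alphabet $\Sigma$, there are a number $\eta_\Sigma\le\eta$ and a one-way procedure $\mathsf{Send}$ with $O(1)$ channel uses whose decoded symbol has the following distribution. With probability $1-\eta_\Sigma$ it is the sent symbol. Otherwise it is replaced by an independent uniform element of $\Sigma$.*

The receiver's view contains the channel outputs and may reveal more than the decoded symbol. We use the replacement property only when the observer is the sender.

**Lemma 4.3 (BlockSend).** *There is a one-way procedure $\mathsf{BlockSend}$ that transmits $O(R)$ bits with $O(R)$ channel uses and error probability $2^{-\Omega(R)}$.*

Let $p$ be a sequence of bit pairs. Alice's *vote* on $p$ is $\bot$ if one of her bits in $p$ differs from the value of $x$ on the preceding pairs. Otherwise it is $x(p)$. Bob's vote is defined likewise from $y$. For votes $u,v$, let
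$$f(u,v)=\begin{cases}\mathsf{back}&\text{if }u=\bot\text{ or }v=\bot,\\(u,v)&\text{otherwise.}\end{cases}$$
We identify the five values of $f$ with five elements of $\mathbb F$.

Let $\mathsf{next}(p)$ be the next pair of $\pi$ if $p$ is a prefix of $\pi$, and $\mathsf{back}$ otherwise. If both parties vote on the same $p$, then $f(u,v)=\mathsf{next}(p)$, because the first deviation from $\pi$ contradicts one of the strategies.

**Lemma 4.4 (Vote).** *There is an input-independent procedure $\mathsf{Setup}$ that uses the channel $O(R)$ times and fails with probability $2^{-\Omega(R)}$. It prepares $R$ calls to a procedure $\mathsf{Vote}$, each with $O(1)$ channel uses. Count the material prepared for a call as part of that call. Conditioned on success, the $R$ calls and the rest of $\mathsf{Setup}$ use independent randomness.*

*In a call with votes $u,v$, Alice obtains $\rho'\in\mathbb F$ and Bob obtains $\rho\in\mathbb F$. With $\varphi=\rho'-\rho$, the following holds.*

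1. *$\Pr[\varphi\ne f(u,v)]\le3\eta$.*
2. *The distribution of a party's view of the call does not depend on the other party's vote. The joint distribution of this view and $\varphi$ depends on the other party's vote only through $f(u,v)$.*

### 4.3 Log, Stack and Pointer

**Log.** In epoch $t$, Alice appends to her log an entry
$$\tau_t=(e_t,\sigma_t)\in\{0,1\}\times\mathbb F^2\subseteq\mathbb F^3.$$
The *encoding* of $\tau_1,\dots,\tau_{t-1}$ is $c_1,\dots,c_t$, where $c_i=\sum_{j<i}\tau_jG_{i-1-j}$. Lemma 4.1(a) gives the following.

**Fact 4.5.** *If two logs of length $t-1$ first differ in entry $j$, their encodings agree up to position $j$ and differ in at least $0.9(t-j)$ positions of $(j,t]$.*

**Stack.** Let $Q_1=\emptyset$. If $e_t=0$, then $Q_{t+1}=Q_t\cup\{t\}$. If $e_t=1$, then $Q_{t+1}$ is $Q_t$ with its largest element removed, if there is one. The *active set* is $S_t=Q_t\cup\{t\}$. Note that $S_j=S_t\cap[1,j]$ for every $j\in S_t$.

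A set $X$ is *dense* in epoch $t$ if $|X\cap(s,t]|\ge0.9(t-s)$ for all $0\le s<t$.

**Pointer.** Write $\sigma_j=(\sigma_{j,1},\sigma_{j,2})$. For $w=(w_i)_{i\in S_t}$ with $w_i\in\mathbb F^{40}$, define
$$\mathrm{cost}(w)=\#\{i\in S_t:w_i\ne0\}+\#\Big\{j\in S_t:\sigma_{j,1}\ne\sum_{i\in S_j}g_{j-i}w_i\Big\}.$$
Let $\hat w$ minimize the cost. Ties in this and later searches are broken lexicographically. The *move* of epoch $t$ is
$$\omega_t=\sigma_{t,2}-\sum_{i\in S_t}h_{t-i}\hat w_i.$$

The pointer $p_1$ is empty. To obtain $p_{t+1}$ from $p_t$, append $\omega_t$ if it is a bit pair, delete the last pair (if any) if $\omega_t=\mathsf{back}$, and otherwise do nothing. Thus $c_t$, $S_t$ and $p_t$ are functions of $\tau_1,\dots,\tau_{t-1}$ alone.

## 5 Description of Private Simulation over Noisy Channel

Each epoch has three stages. In the *seed stage*, Alice sends a tree code symbol and the parties generate a seed. In the *vote stage*, they compute shares of the next move. In the *release stage*, Bob sends his masked share if he sees nothing wrong.

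**Algorithm 1: One phase (Bob).** Run $\mathsf{Setup}$ and let $U_0=\emptyset$. For $t=1,\dots,R$:

1. *Seed.* Receive $(c'_t,b^1_t)$. Draw a uniform $b^2_t\in\mathbb F^{40}$ and $\mathsf{Send}$ the echo $(c'_t,b^2_t)$. Set $b_t=b_t^1+b_t^2$.
2. *Vote.* Let the *estimate* be a log of length $t-1$ whose encoding $\hat c_1,\dots,\hat c_t$ is nearest to $c'_1,\dots,c'_t$ in Hamming distance. Let $\hat S_t$ and $\hat p_t$ be its active set and pointer. Call $\mathsf{Vote}$ with the vote $v_t$ on $\hat p_t$, and obtain $\rho_t$.
3. *Release.* Set $U_t=\{i\in U_{t-1}\cup\{t\}: i\in\hat S_t\text{ and }c'_i=\hat c_i\}$.
   - If $U_t\ne\hat S_t$, then $\mathsf{Send}$ $(\mathsf{complain},0)$.
   - Otherwise, if $U_t$ is not dense, $\mathsf{Send}$ $(\mathsf{hold},0)$.
   - Otherwise, $\mathsf{Send}$ $(\mathsf{go},z_t)$, where $z_t=\sum_{i\in U_t}G'_{t-i}b_i+(0,\rho_t)$.

After epoch $R$, output the string received through $\mathsf{BlockSend}$.

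**Algorithm 2: One phase (Alice).** Run $\mathsf{Setup}$. For $t=1,\dots,R$:

1. *Seed.* Draw a uniform $a_t^1\in\mathbb F^{40}$ and $\mathsf{Send}$ $(c_t,a^1_t)$. Receive the echo $(c''_t,a_t^2)$. If $c''_t\ne c_t$, redraw $a_t^2$ uniformly. Set $a_t=a^1_t+a^2_t$.
2. *Vote.* Call $\mathsf{Vote}$ with the vote $u_t$ on $p_t$, and obtain $\rho'_t$.
3. *Release.* Receive a flag and a value $z'_t\in\mathbb F^2$. Set $e_t=1$ if the flag is $\mathsf{complain}$, and $e_t=0$ otherwise. If the flag is $\mathsf{go}$ and $S_t$ is dense, set
$$\sigma_t=\sum_{i\in S_t}G'_{t-i}a_i+(0,\rho'_t)-z'_t.$$
Otherwise set $\sigma_t=0$.

After epoch $R$, output the first $\ell$ pairs of $p_{R+1}$, padded with zeros if necessary, and transmit them through $\mathsf{BlockSend}$.

Each message in the seed and release stages is sent as a single symbol of the corresponding product alphabet. Each party starts the next phase from the transcript it has output so far.

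**Lemma 5.1 (Overhead, Memory and Time).** *Statements 3 and 4 of Theorem 1.1 hold.*

*Proof.* There are $\lceil n/\ell\rceil$ phases with $O(\ell)$ channel uses each, and $\ell=O(n)$.

A party stores its state in $\Pi$ at the start of the phase, and computes each vote by replaying $\Pi$ from a copy of that state. Its other data, including the matrices, take $O(\ell)$ bits. Finding the matrices, decoding and minimizing the cost are exhaustive searches over $O(\ell)$-bit objects. They take $O(\ell)$ space and $2^{O(\ell)}=\mathrm{poly}(\frac1\delta)$ time. Finally, $n\le\frac1\delta$. ∎

## 6 Correctness and Privacy of Simulation

An epoch $t$ is *faulty* if one of its three seed and release messages is decoded wrongly, or if $\varphi_t=\rho'_t-\rho_t$ differs from $f(u_t,v_t)$. Let $E$ be the set of faulty epochs of a phase.

**Proof Outline.** We show that the number of wrong moves is linear in the number of faults, and that a phase is perfectly private once $\mathsf{Setup}$ succeeds. A potential function then gives correctness, and a hybrid argument combines the phases.

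**Lemma 6.1 (Technical Lemma).** *Suppose both parties start a phase from the true transcript, and condition on the success of $\mathsf{Setup}$.*

1. *At most $10^6|E|$ epochs have $\omega_t\ne\mathsf{next}(p_t)$.*
2. *The distribution of each party's view of the phase is determined by its own strategy and $\pi$.*

*Proof of Theorem 1.1.* Consider a phase as in Lemma 6.1. Given the past, each epoch is faulty with probability at most $6\eta$. By the Chernoff bound, $|E|\le12\eta R$ except with probability $2^{-\Omega(R)}$. In that case, at most $R/4$ moves are wrong.

Let $k_t$ be the length of the longest common prefix of $p_t$ and $\pi$, and let $\Phi_t=2k_t-|p_t|$. A correct move increases $\Phi_t$ by 1, and a wrong move decreases it by at most 1. Hence $k_{R+1}\ge\Phi_{R+1}\ge R/2=\ell$, and Alice's output is correct.

Including $\mathsf{Setup}$ and $\mathsf{BlockSend}$, the phase fails with probability at most $\delta_0=2^{-\Omega(\ell)}$. There are $m\le n\le\frac1\delta$ phases, so we can choose $\ell=\Theta(\log\frac1\delta)$ with $3m\delta_0\le\delta$. This proves statement 1.

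For statement 2, let $x^\pi$ be the strategy that sends Alice's bits of the full transcript $\pi$ regardless of what it hears. Then $\pi(x^\pi,y)=\pi$. Bob's simulator runs $\Pi'$ on $(x^\pi,y)$ and outputs his view.

Consider the modified process in which every phase starts from the true transcript. For each of $x$ and $x^\pi$, it is within distance $m\delta_0$ of the real process. Its phases are independent, so by Lemma 6.1(2), Bob's views in it under $x$ and $x^\pi$ are within distance $m\delta_0$. The total distance is at most $3m\delta_0\le\delta$. The same argument applies to Alice, and Lemma 5.1 completes the proof. ∎

## 7 Technical Proofs

### 7.1 Bounding the Number of Wrong Moves

For $X\subseteq[1,R]$ and $0<\theta\le1$, let $X^\theta$ be the union of all intervals $I\subseteq[1,R]$ with $|X\cap I|\ge\theta|I|$. Then $X\subseteq X^\theta$. A minimal family of such intervals with union $X^\theta$ covers each point at most twice, so
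$$|X^\theta|\le2|X|/\theta.\tag{1}$$
Let $B=E^{0.4}$, so that $|B|\le5|E|$.

**Lemma 7.1 (Wrong Estimates).** *If Bob's estimate in epoch $t$ first differs from the log in entry $j$, then $(j,t]\subseteq B$.*

*Proof.* By Fact 4.5, $\hat c$ and $c$ agree up to $j$ and differ in at least $0.9(t-j)$ positions of $(j,t]$. Since $\hat c$ is at least as close to $c'$ as $c$ is, $c'$ differs from $c$ in at least $0.45(t-j)$ positions of $(j,t]$. These epochs are faulty. ∎

**Lemma 7.2 (Few Pops).** *At most $4|B|$ epochs have $e_t=1$.*

*Proof.* Call $i\in Q_t$ *spoiled* at time $t$ if $i\notin U_{t-1}$ or $c'_i\ne c_i$. Let $\psi_t$ be the number of elements of $Q_t$ at or above its lowest spoiled element, or 0 if none is spoiled. Then $\psi_1=0$.

Suppose $t\notin B$. The epoch is not faulty and Bob's estimate is correct. So $U_t$ consists of $t$ and the unspoiled elements of $Q_t$, and $e_t=1$ exactly when $\psi_t>0$. If $\psi_t=0$, then $\psi_{t+1}=0$. If $\psi_t>0$, then $\psi_{t+1}=\psi_t-1$.

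Now let $\{s,\dots,s+L-1\}$ be a maximal interval of $B$. We claim that $\psi_{s+L}\le\psi_s+3L$. This is clear for $s=1$, so let $s>1$. By Lemma 7.1, every estimate made in the interval is correct in entries $1,\dots,s-2$. It therefore has $\hat c_i=c_i$ for $i<s$, and its stack arises from $Q_{s-1}$ by at most $L$ updates. This stack contains all but at most the top $L+1$ elements of $Q_s$, so no other element of $Q_s$ becomes spoiled during the interval. At most $L$ elements are pushed. Hence
$$\psi_{s+L}\le\max\{\psi_s,L+1\}+L\le\psi_s+3L.$$

Since $\psi_t\ge0$, at most $3|B|$ epochs outside $B$ have $e_t=1$. ∎

*Proof of Lemma 6.1(1).* Let $D$ consist of the epochs with $e_t=1$ and the epochs that are ever popped. Then $|D|\le8|B|$, and $[1,t]\setminus S_t\subseteq D$ for every $t$. If $S_t$ is not dense, then $t\in D^{0.1}$. Put $Y=B\cup D^{0.1}$. By (1), $|Y|\le161|B|\le805|E|$.

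Let $w_i=a_i-b_i$, which is zero for $i\notin E$. If $j\notin Y$, then epoch $j$ is not faulty, Bob's estimate is correct, he does not complain, and $S_j$ is dense. Therefore
$$\sigma_j=\sum_{i\in S_j}G'_{j-i}w_i+(0,\mathsf{next}(p_j))\qquad(j\notin Y).\tag{2}$$

Fix $t\notin Y^{1/500}$. We show that the minimizer $\hat w$ in epoch $t$ equals $w$ on $S_t$. Suppose they first differ at $s+1$, and let $\mu=|Y\cap(s,t]|$. The terms of the cost with index at most $s$ are the same for $w$ and $\hat w$. By (2), the terms with index in $(s,t]$ contribute at most $2\mu$ for $w$, and hence also for $\hat w$.

Let $d=\hat w-w$ on $S_t$, and $d=0$ elsewhere. By the triangle inequality,
$$\#\{i\in(s,t]:d_i\ne0\}+\#\Big\{j\in S_t\cap(s,t]:\sum_{i\le j}g_{j-i}d_i\ne0\Big\}\le4\mu.$$
At most $\mu$ elements of $(s,t]$ lie outside $S_t$. Lemma 4.1(b) now gives $(t-s)/100\le5\mu$. This puts $t$ in $Y^{1/500}$, a contradiction.

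So $\hat w=w$. Since $t\notin Y$, equation (2) gives $\omega_t=\mathsf{next}(p_t)$. Finally, $|Y^{1/500}|\le1000|Y|\le10^6|E|$. ∎

### 7.2 Perfect Privacy of a Phase

Let $H=\{i:c'_i\ne c_i\}$. The next lemma holds for every execution, however many faults it has.

**Lemma 7.3 (Full Rank).** *Let $(X_t)$ be either $(S_t)$ or $(U_t)$. Let $Z$ be a set of epochs $t$ in which Bob's estimate is wrong, his flag is $\mathsf{go}$, and $X_t$ is dense. Then the linear map*
$$(s_i)_{i\in H}\longmapsto\Big(\sum_{i\in X_t\cap H}G'_{t-i}s_i\Big)_{t\in Z}$$
*from $(\mathbb F^{40})^H$ to $(\mathbb F^2)^Z$ is onto.*

*Proof.* Otherwise, some row vectors $(\gamma_t)_{t\in Z}$ in $\mathbb F^2$, not all zero, annihilate the image. Set $\gamma_t=0$ outside $Z$, and let $t$ be the last epoch with $\gamma_t\ne0$. Let $j<t$ be the first wrong entry of Bob's estimate in epoch $t$, and let $\hat c$ be the encoding of that estimate. Each of the following conditions fails for at most $0.1(t-j)$ epochs $i\in(j,t]$.

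1. $\hat c_i\ne c_i$, by Fact 4.5.
2. $i\in U_t$, because Bob's flag is $\mathsf{go}$.
3. $i\in X_t$, because $X_t$ is dense.
4. $\sum_{t'=i}^t\gamma_{t'}G'_{t'-i}\ne0$. This is Lemma 4.1(a) for the reversed sequence $(\gamma_t,0),(\gamma_{t-1},0),\dots$, with $k=t-i$.

Choose $i$ satisfying all four. Condition 2 gives $c'_i=\hat c_i$, so $i\in H$ by condition 1. An epoch that leaves $S_t$ or $U_t$ never returns. So condition 3 gives $i\in X_{t'}$ for all $i\le t'\le t$. The vector in condition 4 is therefore the coefficient of $s_i$ in the annihilating combination. It must be zero, a contradiction. ∎

*Proof of Lemma 6.1(2).* Fix one party as the observer. The other party's seeds with index in $H$ are called *hidden*. We reveal a *record* of the execution in the following order.

| Stage of epoch $t$ | Observer Bob | Observer Alice |
|---|---|---|
| Seed | $(c_t,a_t^1)$; his view; $a_t$ if $t\notin H$ | $a^1_t$; $(c'_t,b_t^2)$; her view; $b_t$ if $t\notin H$ |
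| Vote | his view; $\varphi_t$ | her view; $\varphi_t$ |
| Release | the flag Alice receives; $z'_t$ if his flag is $\mathsf{go}$; $\tau_t$ | the message Bob sends; her view; $\tau_t$ |

The entry $\varphi_t$ is *extra* if Bob's estimate in epoch $t$ is wrong. All other entries are *ordinary*. For either observer, the ordinary entries determine the log and the symbols $c'_i$. They therefore determine $H$, Bob's estimates and flags, both pointers, and the sets $S_t$ and $U_t$.

If the observer is Alice, let $X_t=U_t$, and call $t$ *critical* if Bob's estimate is wrong and his flag is $\mathsf{go}$. If the observer is Bob, let $X_t=S_t$, and require in addition that Alice receives $\mathsf{go}$ and $S_t$ is dense. We prove two statements by induction along the record.

**(I)** Given the record so far, the hidden seeds $s_i$ generated so far are uniform, subject only to the values of $\sum_{i\in X_t\cap H}G'_{t-i}s_i$ for the critical epochs $t$ released so far.

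**(II)** Given the record so far, the distribution of the next ordinary entry is determined by the earlier ordinary entries, the observer's strategy and $\pi$.

*Seed stage.* The new entries are generated from $c_t$ and fresh randomness, so (II) holds. For (I), suppose $t\in H$.

If the observer is Alice, then $c'_t\ne c_t$ means that her message was replaced. So $b_t^1$ is uniform and independent of the record and of the earlier seeds, and so is $b_t$.

If the observer is Bob, consider his echo. If it is not replaced, Alice sees $c'_t\ne c_t$ and redraws $a_t^2$. If it is replaced, its second component is uniform and independent of the first, so $a_t^2$ is uniform whether or not she redraws it. In both cases, $a_t$ is uniform and independent of the record and of the earlier seeds.

*Vote stage.* The votes are functions of the strategies and the record, and the call uses fresh randomness. So (I) is preserved. By Lemma 4.4, the observer's view satisfies (II). If Bob's estimate is correct, then $f(u_t,v_t)=\mathsf{next}(p_t)$, and the same lemma gives (II) for $\varphi_t$.

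*Release stage, observer Alice.* There are three cases.

- Bob's flag is not $\mathsf{go}$. Then his message is determined by ordinary entries.
- His flag is $\mathsf{go}$ and his estimate is correct. Then $U_t\cap H=\emptyset$, and $\rho_t=\rho'_t-\varphi_t$ with $\varphi_t$ ordinary. So $z_t$ is determined by ordinary entries.
- The epoch is critical. Then $z_t$ is $\sum_{i\in U_t\cap H}G'_{t-i}b_i$ plus a function of the record. By (I) and Lemma 7.3, applied to the critical epochs up to $t$, it is uniform. Revealing it adds exactly the constraint required by (I).

The remaining entries are generated from Bob's message, Alice's earlier view and fresh randomness.

*Release stage, observer Bob.* The received flag, and $z'_t$ when it is recorded, are generated from Bob's message and fresh randomness. The received flag determines $e_t$. Moreover, $\sigma_t=0$ unless Alice receives $\mathsf{go}$ and $S_t$ is dense. When both conditions hold, there are again three cases.

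- Bob's flag is not $\mathsf{go}$. Then his message was replaced, so $z'_t$ is uniform and independent of the record and the hidden seeds. The same holds for $\sigma_t$, and $z'_t$ is never used again.
- His flag is $\mathsf{go}$ and his estimate is correct. Then $S_t=U_t$ is disjoint from $H$, and $\rho'_t=\rho_t+\varphi_t$ with $\varphi_t$ ordinary. So $\sigma_t$ is determined by ordinary entries.
- The epoch is critical. Then $\sigma_t$ is $\sum_{i\in S_t\cap H}G'_{t-i}a_i$ plus a function of the record. As above, it is uniform and (I) is preserved.

This completes the induction. The distributions in (II) do not involve the extra entries. Hence the joint distribution of the ordinary entries is determined by the observer's strategy and $\pi$. These entries contain the observer's view of all epochs. The rest of $\mathsf{Setup}$ is independent of them and of the strategies, and Alice's final message is a function of the log. ∎

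## 8 Oblivious Noise and Malicious Parties

The notation in this section is independent of Sections 4–7.

### 8.1 Forking a Simulation of Pointer Jumping

**The Protocol.** Let $d\ge2$, $w\ge5$ and $W=2^w$. Alice's input $x$ assigns a symbol of $[W]$ to each string over $[W]$ of even length less than $2d$. Bob's input $y$ does the same for odd lengths. Starting from the empty string, they alternately announce and append the assigned symbol. This takes $2dw$ rounds and produces a path $\pi$ of $2d$ symbols. We choose $x$ and $y$ uniformly and independently.

A *node of level $j$* is a string of length $2j-1$. Let $y_{<j}$ be the restriction of $y$ to levels below $j$. An input *allows* a node if all of its owner's moves in that node agree with the input. Whether $y$ allows a node of level $j$ depends only on $y_{<j}$. Let $V_j$ be the node of level $j$ on the path, which is the only one that both inputs allow.

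**Reference Execution.** Fix a simulation with $N$ channel uses. The *reference execution* is the honest execution, with no noise for Theorem 1.2 and over the binary symmetric channel for Theorem 1.3. Let $\mathcal H_t$ be the first $t$ bits as Bob sends or receives them.

Given $\mathcal H_t$, Bob's input and coins are independent of Alice's input, her coins and the noise. This is the usual rectangle property. Moreover, a bit that Bob sends does not change the conditional distribution of $x$, and a bit that he receives does not change that of $y$.

Fix $0<\theta\le0.1$. For a node $v$ of level $j$, define
$$\alpha_t(v)=\Pr[x\text{ allows }v\mid\mathcal H_t],\qquad\beta_t(v,b)=\Pr[y(v)=b\mid\mathcal H_t,y_{<j}].$$
Let $T(v)$ be the first time with $\alpha_t(v)\ge\theta$, and $Z(v)$ the first time with $\max_b\beta_t(v,b)\ge\frac12$. Either may be infinite. They cannot be equal and finite: $Z(v)$ occurs at a bit that Bob sends, while $T(v)$ occurs at time 0 or at a bit that he receives.

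Call $v$ *early* if $y$ allows $v$ and $Z(v)<T(v)$. Let $q_j=\Pr[V_j\text{ is early}]$. The tests below score 0 when they are given a history of probability zero.

**Lemma 8.1 (Early Nodes).** *(a) $\sum_jq_j\le\theta N$. (b) If the reference execution is noiseless and $\delta$-private, then $q_j\le3\delta$ for every $j$.*

*Proof.* (a) Suppose $v$ is early. Given $y$ and the history up to time $Z(v)$, the probability that $x$ allows $v$ is less than $\theta$. Hence $q_j\le\theta\sum_v\Pr[Z(v)<\infty]$, where $v$ ranges over level $j$.

At a finite time $Z(v)$, the conditional entropy of $y(v)$ is at most $1+w/2\le w-1$. By data processing, $\Pr[Z(v)<\infty]\le I(y(v);\mathcal H_N\mid y_{<j})$. The values of $y$ are independent, so the chain rule bounds the sum of these terms over all $j$ and $v$ by $I(y;\mathcal H_N)\le N$.

(b) Let $v$ be the early node of level $j$ with the smallest $Z(v)$, with ties broken in a fixed order. Let $b$ maximize $\beta_{Z(v)}(v,b)$. Define the score
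$$\mathbf 1[v\ne V_j]\cdot\big(\mathbf 1[y(v)=b]-\tfrac1W\big),$$
or 0 if there is no early node. By conditional independence at time $Z(v)$, its mean is at least $q_j(1-\theta)(\frac12-\frac1W)\ge q_j/3$.

Without noise, $v$ and $b$ are computed from $x$, $y_{<j}$ and Alice's view. Replace this view by $\mathsf{Sim}_A(x,\pi)$. Given $x$, $\pi$, $y_{<j}$ and the simulator's coins, $y(v)$ is uniform whenever $v\ne V_j$. The mean score becomes 0. The score lies in an interval of length 1, so $q_j/3\le\delta$. ∎

**Double Guesses.** A *double guess* names two distinct strings of the same even length and guesses the value of $x$ at both. Its score is $\mathbf 1[\text{both are right}]-\frac1W$. Abstaining scores 0. An algorithm that learns about $x$ only through one noiseless execution has mean score at most 0, because one of the two strings is off its path.

**Fork.** Let $k=\lfloor10N/(d-1)\rfloor$. The *fork at $(j,t)$* is the following experiment.

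1. Run the reference execution for $t$ steps.
2. Create a *copy* of Bob. Draw its input $y'$ and its coins afresh from the conditional distribution of Bob's input and coins given $(\mathcal H_t,y_{<j})$.
3. Let the copy continue with Alice for $k$ steps, or until the end. Call the resulting history $\mathcal H'$, and let $\alpha'$ be $\alpha$ evaluated along it.

The triple $(x,y',\mathcal H')$ is distributed as in the reference execution. Given $(\mathcal H_t,y_{<j})$, the original input $y$ is independent of this triple.

For a node $v$ of level $j$, let $C_v$ be the event that $y$ allows $v$, that $T(v)=t<Z(v)$, and that $\alpha'_{t'}(v\,y'(v)\,a')\ge\theta$ for some $t'\in[t,t+k]$ and some symbol $a'$. Take the least such $t'$, and then the least such $a'$.

If $v=V_j$ satisfies $C_v$ and $y(v)\ne y'(v)$, the fork makes a double guess. It reads $x(v\,y(v))$ from the true path $\pi(x,y)$, and it guesses $x(v\,y'(v))=a'$. Otherwise it abstains.

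**Lemma 8.2 (Fork).** *Suppose the reference execution is $0.1$-correct, $W\ge2/\theta$, and $\sum_{j<d}q_j\le(d-1)/5$. Then some fork has mean score at least $\frac\theta{8(N+1)}$.*

*Proof.* Let $T_j=T(V_j)$. These times are nondecreasing, because an input that allows $V_{j+1}$ also allows $V_j$. Bob's output names a node $\hat v$ of level $d$. The probability that $\alpha_N(\hat v)<\theta$ and $x$ allows $\hat v$ is at most $\theta$. Hence $\Pr[T_d=\infty]\le0.1+\theta\le0.2$.

Call $j<d$ *good* if $T_{j+1}\le T_j+k<\infty$ and $V_j$ is not early. When $T_d$ is finite, at most $(d-1)/10$ of the gaps $T_{j+1}-T_j$ exceed $k$. So the expected fraction of good levels is at least $1-0.2-0.1-0.2=\frac12$. Choose $j$ and $t$ with
$$\Pr[j\text{ is good and }T_j=t]\ge\frac1{2(N+1)}.$$
In the execution of the copy, this event implies $C_{V_j}$.

The score of the fork at $(j,t)$ equals
$$\sum_v\mathbf 1[C_v]\;\mathbf 1[y(v)\ne y'(v)]\Big(\mathbf 1[x\text{ allows }v\,y'(v)\,a']-\tfrac1W\mathbf 1[x\text{ allows }v]\Big).$$
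On $C_v$, condition on $y$, $y'$ and $\mathcal H'_{t'}$. The last factor then has mean at least $\theta-\frac1W\ge\frac\theta2$. Also, given $y'$ and $\mathcal H'$, we have $y(v)\ne y'(v)$ with probability at least $\frac12$ on $C_v$, because $t<Z(v)$. So the mean score is at least $\frac\theta4\sum_v\Pr[C_v]\ge\frac\theta{8(N+1)}$. ∎

### 8.2 Proof of Theorem 1.2

Write $\Delta=\log\frac1\delta$.

**Lower Bound.** Take $w=5$, $\theta=0.1$ and $d=\lfloor n/10\rfloor$. For large $n$ we have $k\le\epsilon N$. By Lemma 8.1(b), Lemma 8.2 applies. Let $(j,t)$ be the fork that it provides.

Suppose Bob sends $k'\le k$ bits in the window $(t,t+k]$. Choose a uniform noise pattern on these bits, with no noise elsewhere. Every such pattern is admissible.

Consider a test that receives the pattern, $y$, $\pi$ and Bob's view. It reconstructs the bits that Alice sent and received, and draws a copy of Bob as in the fork. It abstains unless every bit that Alice received in the window is the bit that the copy would have sent her. Otherwise it follows the guessing rule of the fork.

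For fixed inputs, coins and copy, exactly one of the $2^{k'}$ patterns passes this check. For that pattern, Alice's history is $\mathcal H'$. The mean score is therefore at least $2^{-k}/(80(N+1))$. With Bob's view replaced by its simulation, the mean score is at most 0. Hence
$$2^k\ge\frac1{80\,\delta\,(N+1)}.$$
If $N\ge n\Delta$, we are done. Otherwise $N+1\le2\Delta\delta^{-1/2}$, so $k\ge\Delta/4$ for large $n$. Then $N\ge k(d-1)/10=\Omega(n\Delta)$.

**Upper Bound.** We turn errors into erasures with the manipulation detection code of [CDF+08], and retransmit erased messages as in [EGH15].

Each party counts the bits $i$ that it has obtained from the other. In each of $2n$ exchanges, both parties send $i\bmod3$ together with their own bits number $i$ and $i+1$, where bit number 0 is zero. A party takes its next bit from the incoming message if that bit is present. The two counts never differ by more than one, so the residues determine which bits were sent. Every exchange with no erasure increases the smaller count.

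Let $\kappa=\lceil\log(8n/\delta)\rceil$. A message $m\in\mathbb F_{2^\kappa}$ is sent as $(m,r,r^3+mr)$, with $r$ uniform. This triple is encoded by a binary linear code of length $O(\kappa)$ that corrects a constant fraction $\gamma$ of errors. The receiver applies syndrome decoding, and erases the message unless the result has the required form.

A fixed noise pattern adds a fixed offset to the decoded triple. If the offset changes $m$, acceptance requires $r$ to be a root of a nonzero polynomial of degree at most two. So, except with probability $4n\cdot2/2^\kappa\le\delta$, no wrong message is accepted.

Consider the process in which all wrong messages are erased. It is within distance $\delta$ of the real one. It uses only bits of $\pi$, so it can be simulated from $\pi$ and the noise pattern. If $\epsilon\le\gamma/4$, at most $n$ exchanges contain an erasure, and both parties obtain $\pi$. The total length is $O(n\kappa)=O(n\Delta)$. ∎

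### 8.3 Proof of Theorem 1.3

Let $\Delta=\log\frac1\delta$, $\theta=1/\Delta$, $w=\lceil\log(2\Delta)\rceil$ and $d=\lfloor n/(2w)\rfloor$. Suppose, for a contradiction, that
$$N\le\frac{\Delta(d-1)}{40\log(1/\epsilon)}.$$
By Lemma 8.1(a), Lemma 8.2 applies. Also $\epsilon^{-k}\le\delta^{-1/4}$.

The malicious Bob chooses a uniform $y$ and carries out the fork from Lemma 8.2. He then feeds the bits received in the window to the original Bob, discards the replies, and lets the original Bob finish the protocol. He applies the guessing rule with the resulting output in place of $\pi$.

We bound the probability that this output is wrong. Alice and the original Bob have taken part in an honest execution, with some noise pattern on Bob's bits in the window. Call a choice of the inputs, the original coins and all other noise *bad* if some pattern on these bits leads to a wrong output. Over the binary symmetric channel, every pattern has probability at least $\epsilon^k$. By correctness, a bad choice has probability at most $\delta\epsilon^{-k}\le\delta^{3/4}$.

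Since $N+1\le n\Delta\le\Delta\delta^{-1/2}$, the malicious Bob has mean score at least
$$\frac{\delta^{1/2}}{8\Delta^2}-\delta^{3/4}.$$
This exceeds $\delta$ for large $n$, while his simulator has mean score at most 0. This contradicts privacy. Hence $N=\Omega(\Delta d)=\Omega(n\Delta/\log\Delta)$. ∎

## 9 Construction of the Subroutines

### 9.1 The Linear Code

*Proof of Lemma 4.1.* Let $q=256$, and choose the matrices independently and uniformly. Fix a sequence as in (a). The $k$-th sum contains the uniform term $\gamma_0G_k$, and $G_k$ appears in no earlier sum. So the sums are independent and uniform. A union bound shows that (a) fails at length $L$ with probability at most
$$q^{3L}\cdot2^L\cdot q^{-4L}=128^{-L}.$$

The sums in (b) are independent and uniform for the same reason. At most $2^Lq^{0.4L}$ sequences have fewer than $L/100$ nonzero entries. For each of them, the probability of fewer than $L/100$ nonzero sums is at most $2^Lq^{-0.99L}$. So (b) fails at length $L$ with probability at most $(4q^{-0.59})^L\le4^{-L}$.

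The total failure probability is at most $\frac1{127}+\frac13<1$. ∎

### 9.2 Symmetric Transmission

Let $\xi_0,\xi_1$ be inputs of $\mathcal W$ with distinct output distributions $P_0,P_1$. By the assumption in Section 4, their supports overlap. Following [CK88, CMW04], we send a bit $b$ as $\nu$ copies of the pair $(\xi_b,\xi_{1-b})$. The receiver decodes by maximum likelihood and breaks ties with a fair coin. The reception is *blank* if the two outputs in every pair are equal.

Swapping the outputs in every pair exchanges the distributions for $b=0$ and $b=1$. This has two consequences. First, the joint distribution of the events "blank" and "decoding error" does not depend on $b$. Second, a blank reception is independent of $b$.

The probability of a blank is $(\sum_oP_0(o)P_1(o))^\nu>0$. Both this probability and the error probability $\epsilon_\nu$ tend to 0 as $\nu$ grows. We take $\nu$ to be a sufficiently large constant.

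*Proof of Lemma 4.2.* Send the $|\Sigma|$ bits of the indicator vector of the symbol. If exactly one decoded bit is 1, the receiver outputs its index. Otherwise the receiver outputs a uniform symbol. By symmetry, all wrong symbols are equally likely. Their total probability does not depend on the sent symbol, and is at most $|\Sigma|\epsilon_\nu$. This is the required distribution, with $\eta_\Sigma\le2|\Sigma|\epsilon_\nu\le\eta$. ∎

*Proof of Lemma 4.3.* Split the message into $O(1)$ pieces of $R$ symbols from $\mathbb F^3$. Append $R$ zeros to each piece, encode it by the sums in Lemma 4.1(a), and $\mathsf{Send}$ the $2R$ resulting symbols. Distinct codewords differ in at least $0.9R$ positions. So nearest codeword decoding fails only if at least $0.45R$ symbols are wrong, which has probability $2^{-\Omega(R)}$. ∎

### 9.3 Voting over the Noisy Channel

We use precomputed oblivious transfer [Bea95], with a permutation as the receiver's index. The permutation turns any corruption of Alice's message into a uniformly random wrong input.

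*Proof of Lemma 4.4.* Let $\Lambda$ be the set of permutations of $\mathbb F^2$.

*Setup.* In one *trial*, Bob draws a uniform table $K\in\mathbb F^\Lambda$ and sends each of its bits as in Section 9.2. The trial *succeeds* if, for some $\lambda\in\Lambda$, no bit of $K(\lambda)$ is blank and all other bits are blank. This has constant probability $p_0>0$.

Conditioned on success, Alice holds $\lambda$ and a decoded value $K(\lambda)+\zeta$. Here $K$ and $\lambda$ are uniform, and $K,\lambda,\zeta$ are independent. For large $\nu$, we have $\Pr[\zeta\ne0]\le16\epsilon_\nu\le\eta$. The entries $K(\mu)$ with $\mu\ne\lambda$ remain independent and uniform given Alice's view and $K(\lambda)$.

The parties run $\lceil2R/p_0\rceil$ trials, and Alice reports which ones succeeded through $\mathsf{BlockSend}$. They reserve the first $R$ successful trials for the $R$ calls. $\mathsf{Setup}$ fails if there are too few successes or the report is decoded wrongly, which has probability $2^{-\Omega(R)}$. Otherwise, the reserved trials are independent of each other and of the rest of $\mathsf{Setup}$.

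*Vote.* Identify Alice's three votes with elements of $\mathbb F$, and set $f(u,v)=0$ for all other $u\in\mathbb F$. Define
$$\tilde f((u_1,u_2),v)=f(u_1,v)+u_2.$$
For every $v$, the function $\tilde f(\cdot,v)$ takes each value in $\mathbb F$ exactly 256 times. A call proceeds as follows.

1. Alice uses $\mathsf{Send}$ to transmit $s=\lambda(u,0)$. Bob decodes $s'$.
2. Bob draws a uniform $\rho\in\mathbb F$. He uses $\mathsf{Send}$ to transmit, as one symbol, the table
$$T(\mu)=K(\mu)+\tilde f(\mu^{-1}(s'),v)+\rho\qquad(\mu\in\Lambda).$$
3. Alice decodes $T'$ and sets $\rho'=T'(\lambda)-(K(\lambda)+\zeta)$.

Thus
$$\varphi=\tilde f(\lambda^{-1}(s'),v)+\big(T'(\lambda)-T(\lambda)\big)-\zeta.\tag{3}$$
This equals $f(u,v)$ when $s'=s$, $T'=T$ and $\zeta=0$, which proves statement 1.

*Bob's view.* The symbol $s$ is uniform and independent of $K$, so his view does not depend on $u$. Condition on his view and on $s$. Then $\lambda$ is uniform subject to $\lambda(u,0)=s$.

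If $s'=s$, the first term of (3) is $f(u,v)$. Otherwise $\lambda^{-1}(s')$ is uniform on $\mathbb F^2\setminus\{(u,0)\}$. On this set, $\tilde f(\cdot,v)$ takes the value $f(u,v)$ exactly 255 times and every other value 256 times. In both cases, the distribution of the first term depends only on $f(u,v)$. The other two terms are independent of the first, and their joint distribution is fixed.

*Alice's view.* Give her $K(\lambda)$ and $T$ as well. The keys $K(\mu)$ with $\mu\ne\lambda$, together with $\rho$, make $T$ uniform and independent of $s'$, $K(\lambda)$ and her view of the trial. So her enlarged view does not depend on $v$, and given $\lambda$ it is independent of $s'$.

The last two terms of (3) are functions of this view. By Lemma 4.2, the first term is $f(u,v)$ if her message is not replaced, and uniform if it is. This proves statement 2. ∎
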